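\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcounter{alph}
\renewcommand{\thealph}{\Alph{alph}}
\newtheorem{theo}[alph]{Theorem}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\cus}{cus}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\Z{\mathbb Z}
\def\ve{\varepsilon}
\def\vf{\varphi}

\begin{document}

\title[Pseudo-Laplacians and small cuspidal eigenvalues]{Pseudo-Laplacians and small cuspidal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a pseudo-Laplacian with low truncation heights on an orientable hyperbolic surface $S$ of genus $g$ with $n$ cusps has at most $|\chi(S)|-\lceil n/20\rceil$ small eigenvalues. We prove the Otal-Rosas conjecture on small cuspidal eigenvalues for all surfaces with one cusp and, more generally, for surfaces whose cusps are far enough apart. For arbitrary $n$ and any $\lambda<1/4$, we bound the number of cuspidal eigenvalues in $[0,\lambda]$ by a multiple of $g$ which depends only on $\lambda$.
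\end{abstract}

\maketitle

\section{Introduction}

Let $S=\Gamma\backslash\H$ be a connected orientable hyperbolic surface of finite area $|S|$, obtained from a closed surface $\bar S$ of genus $g$ by deleting $n\ge1$ \emph{punctures} $p_1,\dots,p_n$. The spectrum of the hyperbolic plane $\H$ starts at $1/4$, and eigenvalues in $[0,1/4]$ are called \emph{small}. Otal and Rosas bounded their number, counted with multiplicity, in terms of the topology of $S$ \cite[Th\'eor\`eme 2]{OR}; see \cite{BMM} for general Riemannian metrics.

\begin{theo}[Otal-Rosas]\label{otro}
The Laplacian of $S$ has at most $|\chi(S)|=2g-2+n$ small eigenvalues.
\end{theo}

For each $i$, we use coordinates $z=x+iy$ on $\H$ in which $p_i$ corresponds to $\infty$, with stabilizer generated by $z\mapsto z+1$. For a function $u$ on $S$, we write $[u]_i(y)=\int_0^1u(x+iy)\,dx$. An $L^2$-eigenfunction $f$ is \emph{cuspidal} if all $[f]_i$ vanish. We denote by $N^{\cus}(\lambda)$ the number of cuspidal eigenvalues in $[0,\lambda]$.

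Huxley \cite{Hu} and Otal \cite{Ot} proved that $N^{\cus}(1/4)=0$ if $g\le1$. For $g\ge2$, Otal bounded the multiplicity of each small cuspidal eigenvalue by $2g-3$, and Otal and Rosas conjectured \cite[p.\,113]{OR} that
\begin{equation}\label{conj}
  N^{\cus}(1/4)\le 2g-3 .
\end{equation}
Mondal \cite{Mo} verified \eqref{conj} near certain boundary strata of moduli space. To our knowledge, the conjecture has not been established for any type $(g,n)$ with $g\ge2$. The best general bound seems to be $2g-3+n$, which follows from Theorem \ref{otro} because constants are not cuspidal.

Cuspidal eigenvalues are also eigenvalues of the pseudo-Laplacians of Lax and Phillips \cite{LP} and Colin de Verdi\`ere \cite{CV}. Let $a=(a_1,\dots,a_n)$ be such that the horoballs $\{y\ge a_i\}$ descend to pairwise disjoint embedded cusps in $S$. This is the case whenever all $a_i>1/2$. The \emph{pseudo-Laplacian} $\Delta_a$ is the self-adjoint operator associated to the form $\|\nabla u\|^2$ on
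\[
  \mathcal H_a=\{u\in H^1(S)\mid \text{$[u]_i(y)=0$ for $y\ge a_i$ and $1\le i\le n$}\}.
\]
Its spectrum is discrete, and $N_a(\lambda)$ denotes the number of its eigenvalues in $[0,\lambda]$. Motivated by \eqref{conj}, Ballmann, Mondal, and Polymerakis \cite{BMP} showed that $N_a(\Lambda_a(S))\le|\chi(S)|$, where $\Lambda_a(S)>1/4$ is a version of the analytic systole.

We show that low truncation reduces the number of small eigenvalues by an amount proportional to $n$. Let $U_i(t)$ be the image in $S$ of the open horoball $\{y>t\}$ at $p_i$. Say that $I\subseteq\{1,\dots,n\}$ is \emph{separated} if the sets $U_i(\frac1{2\pi})$, $i\in I$, are pairwise disjoint. They need not be embedded. Equivalently, the horocycles of length one about the $p_i$, $i\in I$, have mutual distance at least $2\log 2\pi$. Let $m(S)$ be the largest size of a separated set. We will see that $m(S)\ge\lceil n/20\rceil$.

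\begin{theo}\label{pseudo}
If $I\neq\emptyset$ is separated and $a_i<e/\pi=0.865\ldots$ for all $i\in I$, then $N_a(1/4)\le|\chi(S)|-|I|$. In particular, if all $a_i<e/\pi$, then
\[
  N_a(1/4)\le|\chi(S)|-\lceil n/20\rceil .
\]
\end{theo}

For $g\ge2$, this bound is optimal if $n\le2$, and $\lceil n/20\rceil$ can never be replaced by more than $\lceil n/2\rceil$; see Remark \ref{sharp}. Together with a comparison between the lowest eigenvalue of a pseudo-Laplacian and the lowest cuspidal eigenvalue, the proof of Theorem \ref{pseudo} leads to our second result.

\begin{theo}\label{cusp}
If $g\ge2$, then
\[
  N^{\cus}(1/4)\le 2g-3+n-m(S)\le 2g-3+\lfloor 19n/20\rfloor .
\]
In particular, the Otal-Rosas conjecture \eqref{conj} holds for every surface with one cusp, and for every surface whose set of cusps is separated.
\end{theo}

Our third result concerns surfaces with many cusps. Let $\sigma$ be the minimum of $1$ and the length of a shortest closed geodesic of $S$ which is not contractible in $\bar S$. By the Schwarz lemma, $\sigma\ge\min\{1,\sys\bar S\}$, where $\bar S$ carries the hyperbolic metric in its conformal class.

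\begin{theo}\label{genus}
There is a universal constant $C$ such that, for $g\ge2$ and all $n$,
\begin{enumerate}
\item $N^{\cus}(\lambda)\le C(g-1)/(1-4\lambda)^2$ for $0\le\lambda<1/4$;
\item $N^{\cus}(1/4)\le C(g-1)\log^4(|S|/\sigma)$.
\end{enumerate}
\end{theo}

Thus, on any interval $[0,\lambda]$ with $\lambda<1/4$, the conjecture holds up to a constant factor. Moreover, a fixed compact Riemann surface with $n\ge2$ arbitrary points removed has $O(\log^4n)$ small cuspidal eigenvalues. In contrast, its total number of small eigenvalues is at least linear in $n$, by Hide and Thomas \cite{HT}.

We do not prove \eqref{conj} in general: it remains open when two cusps fail to be separated. Note also that we treat only orientable surfaces, and that Theorem \ref{pseudo} says nothing about the interval $(1/4,\Lambda_a(S)]$ covered in \cite{BMP}.

The topological part of the proof of Theorem \ref{pseudo} is the Borsuk-Ulam argument of Otal and Rosas, which builds on work of S\'evennec \cite{Se}. We apply it on the surface in which the punctures $p_i$, $i\in I$, are filled in. The price is that nodal domains may surround these punctures. We control such domains by an isoperimetric inequality and by Cheeger's method \cite{Ch} with a boundary term, a tool which goes back to Huxley \cite{Hu}. Theorem \ref{genus} starts from Otal's observation that nodal domains of small cuspidal eigenfunctions are incompressible in $\bar S$. We construct one measure, of mass proportional to the genus, which detects all of these eigenfunctions.

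\subsection{Structure of the article}
Section \ref{prelim} contains facts about cusps, a basic isoperimetric inequality, and the version of the Otal-Rosas argument that we need. Section \ref{secsep} deals with the geometry of separated cusps. Theorems \ref{pseudo}, \ref{cusp}, and \ref{genus} are proved in Sections \ref{secpseudo}, \ref{seccusp}, and \ref{secgenus}, respectively.

\section{Preliminaries}\label{prelim}

Functions are real-valued. Subsurfaces are closed subsets with compact, piecewise smooth boundary. We write $|D|$ for area and $|\partial D|$ for length, and set
\[
  Q_\lambda(u)=\int_S\big(|\nabla u|^2-\lambda u^2\big),\qquad Q=Q_{1/4}.
\]

\subsection{Cusps and isoperimetry}
Suppose that $\gamma\in\Gamma$ has lower left entry $c\ne0$ in the coordinates of $p_i$. Composing $\gamma$ with integer translations produces the traces $\tr\gamma+kc$, $k\in\Z$. These avoid $(-2,2)$, and hence $|c|\ge4$. This implies two well-known facts:
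\begin{equation}\label{horo}
  \text{each $U_i(1/4)$ is embedded, and the $U_i(1/2)$ are pairwise disjoint.}
\end{equation}
An embedded $U_i(t)$ has area $1/t$.

\begin{lem}\label{iso}
Let $D\subseteq S$ be a connected subsurface, and let $r$ be the rank of the image of $\pi_1(D)$ in the free group $\pi_1(S)$. Then
\[
  |D|\le|\partial D|+2\pi\max\{r-1,0\}.
\]
\end{lem}

\begin{proof}
Lift $D$ isometrically to the covering $X$ of $S$ associated to the image of $\pi_1(D)$. If $r\le1$, then $X$ carries a vector field $Y$ with $|Y|\le1$ and $\dv Y=1$. Namely, take $-y\partial_y$ on $\H$ or on a parabolic cylinder, and $\tanh\rho\,\nabla\rho$ on a hyperbolic cylinder, where $\rho$ is the distance to its closed geodesic.

If $r\ge2$, then $X$ consists of a convex core of area $2\pi(r-1)$ and of funnels. Let $Y=\tanh\rho\,\nabla\rho$, where $\rho$ is the distance to the core. Then $\dv Y=1$ on the funnels and $Y=0$ on the core.

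In all cases, the claim follows from the divergence theorem. Cusps in $D$ do not contribute, since their horocycles become arbitrarily short.
\end{proof}

\subsection{The Otal-Rosas argument}\label{subor}
Let $M$ be a connected orientable surface of finite type, without boundary and with $\chi(M)\le0$. For a compact connected subsurface $D\subseteq M$, let $\hat D$ be the union of $D$ with those components of $\overline{M\setminus D}$ which are closed discs. Then $\pi_1(\hat D)$ maps isomorphically onto the image of $\pi_1(D)$ in $\pi_1(M)$. We call $D$ \emph{elementary in $M$} if this image is abelian. In that case, $\hat D$ is a disc or an annulus, or $\hat D=M$ is a torus. Otherwise $\chi(\hat D)<0$.

Suppose that $\chi(M)<0$, and fix an auxiliary hyperbolic metric of finite area on $M$. For a non-elementary $D$, let $G(D)$ be the geodesic realization of $\hat D$, that is, the projection to $M$ of the convex hull of the limit set of $\pi_1(\hat D)$. For an arbitrary compact subsurface $D$, let $G(D)$ be the union of the $G(D_0)$ over its non-elementary components $D_0$. We use the following standard properties:
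\begin{itemize}
\item $G(D)$ is the closure of its interior and has area $2\pi\sum|\chi(\hat D_0)|$;
\item $D\subseteq D'$ implies $G(D)\subseteq G(D')$;
\item if $D$ and $D'$ are disjoint, then $G(D)$ and $G(D')$ have disjoint interiors.
\end{itemize}
In particular, $\sum|\chi(\hat D_0)|\le|\chi(M)|$.

The next lemma is the topological core of \cite{OR}. We include a proof since we need it for arbitrary smooth functions.

\begin{lem}\label{bu}
Let $V\subseteq C_c^\infty(M)$ be a subspace of finite dimension greater than $|\chi(M)|$. Then there is a non-zero $u\in V$ such that all compact connected subsurfaces of $\{u\ne0\}$ are elementary in $M$.
\end{lem}

\begin{proof}
If $\chi(M)=0$, then $\pi_1(M)$ is abelian and there is nothing to prove. Assume that $\chi(M)<0$, and let $u$ belong to the unit sphere $\Sigma$ of $V$. As $\ve$ decreases to zero through regular values of $|u|$, the sets $G(\{\pm u\ge\ve\})$ increase. Their areas are bounded multiples of $2\pi$. Hence they are eventually equal to fixed sets $G^\pm(u)$. We have to find $u$ with $G^+(u)=G^-(u)=\emptyset$.

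Suppose that there is none. Then $\Sigma$ is the union of the sets $\Sigma_j$, $1\le j\le|\chi(M)|$, on which the areas of $G^+(u)$ and $G^-(u)$ add up to $2\pi j$. For $u'$ close to $u$, we have $\{\pm u\ge\ve\}\subseteq\{\pm u'>\ve/2\}$ and hence $G^\pm(u)\subseteq G^\pm(u')$. Comparing areas, we see that the pair $(G^+,G^-)$ is locally constant on each $\Sigma_j$.

The two entries of this pair are distinct, and $u\mapsto-u$ interchanges them. Choose an order for each unordered pair which occurs. This splits $\Sigma_j$ into disjoint, relatively open sets $\Sigma_j^+$ and $\Sigma_j^-=-\Sigma_j^+$. With the convention $d(u,\emptyset)=1$, the map
\[
  \Sigma\to\R^{|\chi(M)|},\qquad u\mapsto\big(d(u,\Sigma_j^+)-d(u,\Sigma_j^-)\big)_j,
\]
is continuous and odd. Its $j$-th coordinate does not vanish on $\Sigma_j$. This contradicts the Borsuk-Ulam theorem.
\end{proof}

\section{Separated cusps}\label{secsep}

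We first show that large separated sets exist. A similar graph, with a different bound on the degree, appears in \cite{HT}.

\begin{lem}\label{twenty}
We have $m(S)\ge\lceil n/20\rceil$.
\end{lem}

\begin{proof}
Join $i\neq j$ by an edge if $U_i(\frac1{2\pi})$ meets $U_j(\frac1{2\pi})$. Fix $i$ and use the coordinates of $p_i$. For each neighbor $j$, some lift of $U_j(\frac1{2\pi})$ has Euclidean diameter greater than $\frac1{2\pi}$. The concentric lift of $U_j(1/2)$ then has diameter greater than $\frac1{2\pi^2}$.

By \eqref{horo}, these smaller horoballs and their integer translates are pairwise disjoint. The base points of disjoint horoballs of diameters $d$ and $d'$ are at least $\sqrt{dd'}$ apart. Hence $i$ has fewer than $2\pi^2$ neighbors, that is, at most $19$. Now choose an independent set greedily.
\end{proof}

In a planar surface, disjoint horoballs of area $2\pi$ cannot overlap themselves.

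\begin{lem}\label{planar}
Let $X$ be a complete hyperbolic surface, homeomorphic to the plane with finitely many punctures $q_1,\dots,q_k$, each of which is a cusp. Let $W_i$ be the image in $X$ of the horoball $\{y>\frac1{2\pi}\}$ at $q_i$. If the $W_i$ are pairwise disjoint, then they are all embedded.
\end{lem}

\begin{proof}
Suppose that $W_i$ is not embedded, and let the horoball at $q_i$ grow until it first touches itself. The two vertical rays which end at a point of tangency form a simple geodesic from $q_i$ to itself, contained in $W_i$. Together with $q_i$, this geodesic bounds an open disc $B$ in the plane. If $B$ contains $l$ punctures, then $|B|=(2l-1)\pi$ by the Gauss-Bonnet formula.

Choose $i$ and $B$ such that $l$ is minimal. If $q_j\in B$, then $W_j\subseteq B$, since $W_j$ is connected and disjoint from $W_i$. Moreover, $W_j$ is embedded, since it would otherwise give rise to a disc inside $B$ with fewer punctures. Thus $B$ contains $l$ disjoint sets of area $2\pi$, a contradiction.
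\end{proof}

For the rest of this section and in the next two, $I$ is a non-empty separated set, and
\[
  M=S\cup\{p_i\mid i\in I\},\qquad S'=S\setminus\bigcup\nolimits_{i\in I}U_i(1/\pi).
\]
Then $\chi(M)=\chi(S)+|I|\le0$. Indeed, otherwise $g=0$ and $n-1$ of the cusps are separated. Lemma \ref{planar}, applied to $X=S$, would then give $|S|\ge2\pi(n-1)$, whereas $|S|=2\pi(n-2)$.

\begin{lem}\label{hole}
Let $B\subseteq M$ be a closed disc with $\partial B\subseteq S'$ which contains $k$ punctures together with their neighborhoods $U_i(1/\pi)$. Then
\[
  |B|+|\partial B|\ge2\pi k .
\]
\end{lem}

\begin{proof}
We may assume that $k\ge1$. Since $M$ is not a sphere, $B\cap S$ is incompressible in $S$. The associated covering $X$ of $S$ is a plane with $k$ punctures, and $B\cap S$ lifts to it. The sets $W_i$ in $X$ are pairwise disjoint because their projections to $S$ are. By Lemma \ref{planar}, they are embedded.

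Define a Lipschitz vector field on $X$ by
\[
  Y=-\min\{2\pi y-1,1\}\,y\partial_y
\]
on each $W_i$ and by $Y=0$ elsewhere. Then $|Y|\le1$. We have $\dv Y=1$ on the $k$ cusps $\{y>1/\pi\}$, each of area $\pi$, and $\dv Y\ge-1$ elsewhere. Hence
\[
  |\partial B|\ge\int_B\dv Y\ge\pi k-(|B|-\pi k).\qedhere
\]
\end{proof}

\begin{prop}\label{cheeger}
If a compact connected subsurface $D\subseteq S'$ is elementary in $M$, then $|D|\le|\partial D|$.
\end{prop}

\begin{proof}
Write $\hat D=D\cup B_1\cup\dots\cup B_l$, where the disc $B_j$ contains $k_j$ punctures, and let $k=\sum k_j$. If $p_i\in B_j$, then $U_i(1/\pi)\subseteq B_j$, since $U_i(1/\pi)\cup\{p_i\}$ is connected and disjoint from $D$.

As $\hat D$ is a disc, an annulus, or a torus, the group $\pi_1(\hat D\cap S)$ has rank at most $k+1$. By Lemmas \ref{iso} and \ref{hole},
\[
  |D|+\sum|B_j|\le|\partial\hat D|+2\pi k\le|\partial\hat D|+\sum\big(|B_j|+|\partial B_j|\big).
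\]
The claim follows since $|\partial\hat D|+\sum|\partial B_j|=|\partial D|$.
\end{proof}

\section{Small eigenvalues of pseudo-Laplacians}\label{secpseudo}

Proposition \ref{cheeger} counts the part of $\partial D$ which lies on $\partial S'$. In Cheeger's argument, this creates a boundary term. The next lemma shows that the energy in the cusps pays for it.

\begin{lem}\label{robin}
Let $Z=\{y\ge1/\pi\}/\Z$ and $\alpha<e/\pi$. If $u\in H^1(Z)$ satisfies $[u](y)=0$ for $y\ge\alpha$, then
\[
  \int_Z\big(|\nabla u|^2-\tfrac14u^2\big)\ge\frac12\int_{\partial Z}u^2,
\]
with equality only for $u=0$.
\end{lem}

\begin{proof}
By increasing $\alpha$, we may assume that $R=\log(\pi\alpha)\in[1/2,1)$. Substitute $y=e^r/\pi$ and $u=e^{r/2}w(x,r)$. After an integration by parts in $r$, the difference of the two sides becomes
\[
  \pi\Big(F(w)-\int_0^1w(x,0)^2dx\Big),\quad\text{where}\quad F(w)=\int_0^\infty\!\!\int_0^1(w_r^2+y^2w_x^2)\,dx\,dr .
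\]
Decompose $w=w_0(r)+w_1$, where $w_1$ has mean zero in $x$. This decomposition is orthogonal for both terms. Since $w_0(R)=0$, we have $w_0(0)^2\le R\,F(w_0)$. Since $4\pi^2y^2\ge4$, Wirtinger's inequality gives
\[
  \int_0^1w_1(x,0)^2dx\le\frac12\int_0^\infty\!\!\int_0^1\big((\partial_rw_1)^2+4w_1^2\big)\,dx\,dr\le\frac12F(w_1).
\]
Hence the difference is at least $\pi(1-R)F(w)$. If $F(w)=0$, then $w$ is constant and therefore zero.
\end{proof}

\begin{prop}\label{count}
Let $\alpha<e/\pi$, and let $V\subseteq H^1(S)$ be a subspace such that every $u\in V$ satisfies
\[
  Q(u)\le0\quad\text{and}\quad [u]_i(y)=0\ \text{ for $y\ge\alpha$ and $i\in I$}.
\]
Then $\dim V\le|\chi(S)|-|I|$.
\end{prop}

\begin{proof}
We may assume that $V$ is finite dimensional. The functional
\[
  \beta(u)=\int_{S'}|\nabla(u^2)|+\int_{\partial S'}u^2-\int_{S'}u^2
\]
is continuous on $H^1(S)$ and homogeneous of degree two. With $Z_i=\overline{U_i(1/\pi)}$, we have the identity
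\begin{align*}
  Q(u)=\frac12\beta(u)&+\int_{S'}\big(|\nabla u|-\tfrac12|u|\big)^2\\
  &+\sum_{i\in I}\Big(\int_{Z_i}\big(|\nabla u|^2-\tfrac14u^2\big)-\frac12\int_{\partial Z_i}u^2\Big).
\end{align*}

Suppose that $u\in V$ and $\beta(u)\ge0$. By Lemma \ref{robin}, all terms on the right are non-negative, and hence they all vanish. Thus $u=0$ on the $Z_i$, and $|\nabla u|\le|u|/2$ almost everywhere on $S$. For any $\ve>0$, the function $\log(|u|+\ve)$ is then $\frac12$-Lipschitz and equals $\log\ve$ on the $Z_i$. Letting $\ve\to0$, we get $u=0$.

Hence $\beta<0$ on $V\setminus\{0\}$. By approximating a basis of $V$, we obtain a subspace $V'\subseteq C^\infty_c(S)\subseteq C_c^\infty(M)$ of the same dimension with $\beta<0$ on $V'\setminus\{0\}$.

Suppose now that $\dim V'>|\chi(M)|=|\chi(S)|-|I|$, and choose $u\in V'$ as in Lemma \ref{bu}. By Sard's theorem, $D_\tau=S'\cap\{u^2\ge\tau\}$ is a compact subsurface for almost all $\tau>0$. Its components are elementary in $M$. The co-area formula and Proposition \ref{cheeger} give
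\[
  \beta(u)=\int_0^\infty\big(|\partial D_\tau|-|D_\tau|\big)\,d\tau\ge0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudo}]
Apply Proposition \ref{count} with $\alpha=\max_{i\in I}a_i$ to the span of the eigenfunctions of $\Delta_a$ with small eigenvalues. The second assertion follows from Lemma \ref{twenty}.
\end{proof}

\begin{rem}\label{sharp}
Let $g\ge2$ and all $a_i>1/2$. Choose a pants decomposition in which the cusps occupy $\lceil n/2\rceil$ pairs of pants, and pinch all its geodesics, as in Buser's construction \cite{Bu1}. Each pair of pants without a cusp supports a function in $\mathcal H_a$ with arbitrarily small Rayleigh quotient, namely a cut-off constant. Hence
\[
  N_a(1/4)\ge|\chi(S)|-\lceil n/2\rceil
\]
for these surfaces. For large $a$, the pants with cusps contribute as well, and $N_a(1/4)=|\chi(S)|$. So Theorem \ref{pseudo} needs an upper bound on the $a_i$.
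\end{rem}

\section{The lowest eigenvalue is not cuspidal}\label{seccusp}

To reach \eqref{conj}, we must gain one more dimension. The absolute value of a cuspidal eigenfunction $f$ has the same Rayleigh quotient as $f$, but its zeroth Fourier coefficients do not vanish. We show that they can be cut off below the height $e/\pi$ while lowering the Rayleigh quotient. Note that $6/7<e/\pi$.

\begin{lem}\label{perron}
Let $f$ be a cuspidal eigenfunction with eigenvalue $\lambda\le1/4$. Then there is $v\in H^1(S)$ with $Q_\lambda(v)<0$ and $[v]_i(y)=0$ for $y\ge6/7$ and $i\in I$.
\end{lem}

\begin{proof}
The cusps $U_i(1/4)$, $i\in I$, are embedded and pairwise disjoint. Consider one of them, and write $f=\sum_{k\ne0}f_k(y)e^{2\pi ikx}$. Then $f_k(y)\to0$ as $y\to\infty$, and
\[
  f_k''=(4\pi^2k^2-\lambda/y^2)f_k,\quad\text{where}\quad 4\pi^2k^2-\lambda/y^2\ge35k^2\ \text{ for $y\ge1/4$}.
\]
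By the maximum principle,
\[
  |f_k(y)|\le|f_k(1/4)|\,e^{-\sqrt{35}\,|k|(y-1/4)}.
\]
Let $b(y)=\int_0^1|f(x+iy)|\,dx$ and $b_0=b(1/4)$. Then $|f_k(1/4)|\le b_0$. In particular $b_0>0$, because $f$ is analytic and non-zero. Moreover,
\begin{equation}\label{decay}
  b(y)^2\le\sum_{k\ne0}|f_k(y)|^2\le\frac{2b_0^2}{e^{2\sqrt{35}\,(y-1/4)}-1}.
\end{equation}

Substitute $y=e^r/4$ and $b=b_0e^{r/2}w(r)$, so that $w(0)=1$. Then
\begin{equation}\label{energy}
  \int_{1/4}^\infty\Big(b'^2-\frac{\lambda b^2}{y^2}\Big)dy
  =4b_0^2\Big(\int_0^\infty\big(w'^2+(\tfrac14-\lambda)w^2\big)dr-\frac12\Big).
\end{equation}
Evaluating \eqref{decay} at $y=1/2$ and $y=3/4$, we get $w(\log2)\le0.235$ and $w(\log3)\le0.045$. Therefore
\[
  0.86\le1-\frac{w(\log2)+w(\log3)}2=-\int_0^{\log2}w'-\frac12\int_{\log2}^{\log3}w' .
\]
Since $\log2+\frac14\log\frac32<0.8$, the Cauchy-Schwarz inequality yields
\[
  \int_0^\infty w'^2>\frac{0.86^2}{0.8}>0.92 .
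\]
On the other hand, for $R=\log(24/7)$ and $\tilde w=\max\{1-r/R,0\}$, we have
\[
  \int_0^\infty\big(\tilde w'^2+(\tfrac14-\lambda)\tilde w^2\big)dr\le\frac1R+\frac R{12}<0.915 .
\]
Thus $\tilde b=b_0e^{r/2}\tilde w$ makes \eqref{energy} strictly smaller than $b$ does. It agrees with $b$ at $y=1/4$ and vanishes for $y\ge6/7$.

Define $v=|f|-b+\tilde b$ on each $U_i(1/4)$, $i\in I$, and $v=|f|$ elsewhere. Then $v\in H^1(S)$ and $[v]_i=\tilde b$. On a cusp, functions of $y$ alone are $Q_\lambda$-orthogonal to functions with mean zero in $x$. Hence
\[
  Q_\lambda(v)<Q_\lambda(|f|)=Q_\lambda(f)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
Let $|I|=m(S)$, and let $E$ be the span of the cuspidal eigenfunctions with small eigenvalues. We may assume that $E\ne0$. Let $\lambda$ be the lowest cuspidal eigenvalue, and choose $v$ as in Lemma \ref{perron}. Decompose $v=v_E+v'$ with $v_E\in E$ and $v'\perp E$ in $L^2(S)$.

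Since $E$ is spanned by eigenfunctions, $v'$ is also orthogonal to $E$ with respect to $Q_\lambda$ and $Q$. As $Q_\lambda(v_E)\ge0$, we obtain
\[
  Q(v')\le Q_\lambda(v')\le Q_\lambda(v)<0 .
\]
Moreover, $[v']_i=[v]_i$. Hence $E\oplus\R v'$ satisfies the assumptions of Proposition \ref{count} with $\alpha=6/7$, and
\[
  \dim E+1\le2g-2+n-m(S).
\]
The second inequality of the theorem follows from Lemma \ref{twenty}.
\end{proof}

\section{Proof of Theorem \ref{genus}}\label{secgenus}

In this section, $g\ge2$. For a cuspidal eigenfunction $f$ and $\tau>0$, we set $D_\tau=\{f^2\ge\tau\}$. This set is compact because $f$ tends to zero in the cusps.

\subsection{Admissible sets}
Call a subset of $S$ \emph{admissible} if it contains no simple closed curve which bounds a disc in $\bar S$ with a puncture inside. Subsets of admissible sets are admissible. So is the union of two disjoint compact admissible sets. The following lemma is essentially due to Otal \cite{Ot}.

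\begin{lem}\label{otal}
If $f$ is a cuspidal eigenfunction with eigenvalue $\lambda\le1/4$, then $\{f\ne0\}$ is admissible.
\end{lem}

\begin{proof}
Suppose not. Among the discs in $\bar S$ which contain a puncture and have their boundary in $\{f\ne0\}$, choose a disc $B$ with the least number of punctures. We may assume that $f>0$ on $\partial B$. Since $f$ changes sign near each puncture, some component $\Omega$ of $\{f<0\}$ lies in $B$.

By minimality, a simple closed curve in $\Omega$ surrounds either none or all of the punctures in $B$. Hence each compact connected subsurface $D\subseteq\Omega$ lies in a disc or an annulus in $S$, and $|D|\le|\partial D|$ by Lemma \ref{iso}. The co-area formula gives $\int_\Omega f^2\le\int_\Omega|\nabla(f^2)|$. Since $\int_\Omega|\nabla f|^2=\lambda\int_\Omega f^2$, we get
\[
  \int_\Omega\big(|\nabla f|-\tfrac12|f|\big)^2\le(\lambda-\tfrac14)\int_\Omega f^2\le0 .
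\]
But the integrand on the left is positive where $|f|$ attains its maximum on $\Omega$, a contradiction.
\end{proof}

\begin{lem}\label{isogenus}
Any compact admissible subsurface $D$ satisfies
\[
  |D|\le|\partial D|+4\pi(g-1).
\]
\end{lem}

\begin{proof}
For each component $D_0$ of $D$, form $\hat D_0$ in $M=\bar S$ as in Section \ref{subor}. The added discs contain no punctures, so that $\hat D_0\subseteq S$. By Lemma \ref{iso}, $|D_0|\le|\partial D_0|$ if $D_0$ is elementary in $\bar S$, and $|D_0|\le|\partial D_0|+2\pi|\chi(\hat D_0)|$ otherwise. The numbers $|\chi(\hat D_0)|$ of the non-elementary components add up to at most $2g-2$.
\end{proof}

\subsection{The thick part}
We recall the collar theorem \cite[Chapter 4]{Bu2}. The cusps and the simple closed geodesics of length less than $1/2$ have pairwise disjoint standard neighborhoods. These are foliated by horocycles or equidistant curves, which we call \emph{leaves}, and their boundary leaves have length at least $2$.

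In each such neighborhood, let $T$ be the union of the leaves of length at most $1$, and $T'$ the union of the leaves of length at most $1/2$. The components of $T\setminus T'$ have width at least $\log2$. The complement of the interiors of all $T'$ is the \emph{thick part} of $S$. There the injectivity radius is at least $1/5$.

\begin{lem}\label{bessel}
Let $f_1,\dots,f_k$ be orthonormal eigenfunctions with small eigenvalues. If the injectivity radius at $x$ is at least $\rho$, where $\rho\le1$, then $\sum f_j(x)^2\le3/\rho^2$.
\end{lem}

\begin{proof}
Write the eigenvalue of $f_j$ as $s(1-s)$ with $1/2\le s\le1$. The mean of $f_j$ over the circle of radius $r\le\rho$ about $x$ equals $f_j(x)$ times
\[
  \frac1{2\pi}\int_0^{2\pi}(\cosh r+\sinh r\cos t)^{-s}dt\ge e^{-1}.
\]
For the ball $B$ of radius $\rho$ about $x$, Bessel's inequality therefore gives
\[
  e^{-2}|B|^2\sum f_j(x)^2\le\sum\Big(\int_Bf_j\Big)^2\le|B| .
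\]
Finally, $|B|\ge\pi\rho^2$ and $e^2/\pi<3$.
\end{proof}

\begin{lem}\label{spread}
Let $f$ be a cuspidal eigenfunction with small eigenvalue and $\|f\|_{L^2}=1$. Then $\int_Wf^2\le1/2$ for any set $W$ of area at most $\sigma^2/200$.
\end{lem}

\begin{proof}
Let $Y$ be the union of those $T'$ which belong to cusps or to geodesics that are contractible in $\bar S$. By Lemma \ref{otal}, $f$ has a zero on each leaf in $Y$. The leaves have length at most $1/2$, so Wirtinger's inequality gives
\[
  \int_Yf^2\le\frac1{4\pi^2}\int_S|\nabla f|^2<\frac1{100}.
\]
Outside $Y$, the injectivity radius is at least $\sigma/5$. Hence $f^2\le75/\sigma^2$ there, by Lemma \ref{bessel}.
\end{proof}

\subsection{A measure for all cuspidal eigenfunctions}
The point of the next proposition is that $\mu$ does not depend on $f$.

\begin{prop}\label{measure}
Let $0<h<1$ and $\eta>0$. There is a measure $\mu$, supported in the thick part and of mass at most $48\pi(g-1)/(1-h)$, with the following property. For each cuspidal eigenfunction $f$ with small eigenvalue and almost all $\tau>0$,
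\[
  h|D_\tau|\le|\partial D_\tau|+\mu(D_\tau)+\eta .
\]
\end{prop}

\begin{proof}
Consider $J(D)=h|D|-|\partial D|$ on compact admissible subsurfaces, including the empty one. By Lemma \ref{isogenus}, $J$ is bounded from above. Choose $K$ with $J(K)>\sup J-\eta$. By shrinking $K$ slightly, we may assume that $\partial K$ is smooth and transversal to all $\partial T'$. By discarding components, we may also assume that $J>0$ on each component of $K$. Lemma \ref{isogenus} then gives
\begin{equation}\label{size}
  |\partial K|\le h|K|\quad\text{and}\quad|K|\le\frac{4\pi(g-1)}{1-h}.
\end{equation}

Let $D'$ be a compact admissible subsurface whose interior is disjoint from $K$. Push $\partial D'$ slightly inward and take the disjoint union with $K$. The result is admissible, and the choice of $K$ implies that
\begin{equation}\label{greedy}
  h|D'|\le|\partial D'|+\eta .
\end{equation}

Let $Z$ be the union of those $T'$ which meet $K$. By Lemma \ref{iso}, no component of $K$ is contained in one of the sets $T$. Hence, if $T'\subseteq Z$, then $K$ meets all leaves in some component of $T\setminus T'$. Each of these leaves has length at least $1/2$, and it either lies in $K$ or meets $\partial K$. Therefore
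\[
  2|K\cap T|+|\partial K\cap T|\ge\log2 .
\]
It follows that $Z$ has at most $3|K|/\log2\le5|K|$ components, and so $|\partial Z|\le5|K|$.

Define $\mu$ as the sum of the area measure on $K\setminus Z$, the length measure on $\partial K\setminus Z$, and twice the length measure on $\partial Z$. Then $\mu$ is supported in the thick part. Its mass is at most $12|K|$, which gives the asserted bound by \eqref{size}.

For almost all $\tau$, the set $D=D_\tau$ has smooth boundary which is transversal to $\partial K$ and $\partial Z$ and avoids $\partial K\cap\partial Z$. By Lemma \ref{otal}, $D$ is admissible. We apply Lemma \ref{iso} to the components of $D\cap Z$, and \eqref{greedy} to the closure $D'$ of $D\setminus(K\cup Z)$. This gives
\begin{align*}
  |D\cap Z|&\le|\partial D\cap Z|+|D\cap\partial Z|,\\
  h|D'|&\le|\partial D\setminus Z|+|D\cap\partial Z|+|(D\cap\partial K)\setminus Z|+\eta .
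\end{align*}
Adding these inequalities and the area of $(D\cap K)\setminus Z$ proves the claim.
\end{proof}

\subsection{Conclusion of the proof}
Fix $0\le\lambda\le1/4$, and set
\[
  L=\log(|S|/\sigma)\ge\log6\pi,\qquad\ve=\frac1{50L^2},\qquad\delta=1-4\lambda+\ve .
\]
Define $h\in(0,1)$ by $h^2(1+\ve)=1+\ve-\delta/2$. Then $1-h\ge(1-h^2)/2\ge\delta/5$. For $\eta>0$, let $\mu$ be as in Proposition \ref{measure}.

Let $f$ be a cuspidal eigenfunction with eigenvalue at most $\lambda$ and $\|f\|_{L^2}=1$. We use Cheeger's argument with a weight which depends on the area of the level sets. Let $A(\tau)=|D_\tau|$, $A(0)=|S|$, and $\theta=A(f^2)$. Since $f$ is analytic and non-constant, its level sets have measure zero. Hence $\theta$ pushes the area measure forward to Lebesgue measure on $[0,|S|]$, and $D_\tau=\{\theta\le A(\tau)\}$ up to a null set.

For $0<t\le|S|$, put
\[
  \ell(t)=\log\frac{e|S|}t,\qquad\vf(t)=\frac h2\Big(1+\frac1{\ell(t)}\Big),\qquad\Phi(t)=t\vf(t).
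\]
Then $0<\vf<1$, and a direct computation gives
\begin{equation}\label{riccati}
  h\Phi'-\vf^2=\frac{h^2}4\Big(1+\frac1{\ell^2}\Big).
\end{equation}
We also have $\Phi(A(\tau))=\int_{D_\tau}\Phi'(\theta)$. By the co-area formula and Proposition \ref{measure},
\begin{align*}
  \int_S\vf(\theta)|\nabla(f^2)|
  &=\int_0^{\max f^2}\vf(A(\tau))\,|\partial D_\tau|\,d\tau\\
  &\ge h\int_S\Phi'(\theta)f^2-\int f^2d\mu-\eta\max f^2 .
\end{align*}
Now $|\nabla f|^2\ge\vf(\theta)|\nabla(f^2)|-\vf(\theta)^2f^2$. Together with \eqref{riccati}, this yields
\[
  \lambda\ge\frac{h^2}4\Big(1+\int_S\frac{f^2}{\ell(\theta)^2}\Big)-\int f^2d\mu-\eta\max f^2 .
\]

By Lemma \ref{spread}, at least half of the mass of $f^2$ lies in the set where $\theta\ge\sigma^2/200$. On this set, $\ell(\theta)\le\log(200e)+2L\le5L$. Hence $\int_Sf^2/\ell(\theta)^2\ge\ve$, and
\[
  \int f^2d\mu+\eta\max f^2\ge\frac{h^2(1+\ve)}4-\lambda=\frac\delta8 .
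\]

Sum this inequality over an orthonormal family $f_1,\dots,f_k$ of cuspidal eigenfunctions with eigenvalues at most $\lambda$. By Lemma \ref{bessel}, $\sum f_j^2\le75$ on the support of $\mu$. Therefore
\[
  \frac{k\delta}8\le75\cdot\frac{240\pi(g-1)}\delta+\eta\sum_j\max f_j^2 .
\]
Letting $\eta\to0$, we obtain
\[
  N^{\cus}(\lambda)\le\frac{144000\,\pi\,(g-1)}{\delta^2}.
\]
Since $\delta\ge1-4\lambda$ and $\delta\ge1/(50L^2)$, both assertions of Theorem \ref{genus} follow. \qed

\end{document}
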